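\documentclass[final]{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic,fullpage}
\newcommand{\Greedy}{\mathrm{Greedy}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator{\polylog}{polylog}

\title{Maximum Matching in Semi-streaming:\\ a $3/5$-Approximation with Two Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{semi-streaming} algorithm reads the edges of an $n$-vertex graph sequentially and has $O(n\polylog n)$ bits of memory. Konrad, Magniez and Mathieu [APPROX 2012] showed that two passes over an arbitrarily ordered stream suffice to approximate \textsc{Maximum Matching} with a ratio above $1/2$. The best known ratio has been $2-\sqrt2\approx0.5858$ since 2018 for bipartite graphs, and since 2024 for general graphs. Whether it can be exceeded has been open in both cases.

We give a deterministic two-pass algorithm with approximation ratio $3/5$ for bipartite graphs, and we extend it to general graphs with the same ratio. Both algorithms work for any arrival order and use $O(n\log n)$ bits of memory.
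\end{abstract}

\section{Introduction}

{\bf Streaming.} When a graph is too large to be stored, an algorithm may still be able to scan its edges a few times and keep some information about each vertex. The \emph{semi-streaming model} \cite{fkmsz05} describes this situation: the edges arrive one at a time, and the memory is limited to $O(n\polylog n)$ bits. Every pass reads the whole input, so one wants to know what the first few passes can achieve.

{\bf Matchings.} A maximal matching can be computed greedily in one pass, and it has at least half the size of a maximum matching. Konrad, Magniez and Mathieu \cite{kmm12} beat the ratio $1/2$ in two settings: one pass in random order, and two passes in arbitrary order. The one-pass ratios have recently been determined. In arbitrary order, no constant above $1/2$ is achievable, as shown by Assadi, Jiang and Xiang \cite{ajx26}. In random order, Farhadi, Hajiaghayi and Mahdavi \cite{fhm26} obtain $1-\epsilon$ for every fixed $\epsilon>0$.

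{\bf Two passes.} The two-pass ratios of \cite{kmm12} are $1/2+0.019$ for bipartite graphs and $1/2+0.0071$ for general graphs. For bipartite graphs, Esfandiari, Hajiaghayi and Monemizadeh \cite{ehm16} reached $0.583$, and Konrad \cite{k18} reached $2-\sqrt2$, up to an arbitrarily small loss. Different algorithms by Konrad and Naidu \cite{kn21} and by Bhattacharya, Kiss, Saranurak and Wajc \cite{bksw23} lead to the same number, and it is optimal for the family of algorithms studied in \cite{kn21}. For general graphs, the ratio was raised to $17/32$ by Kale and Tirodkar \cite{kt17}, to $7/13$ by Feldman and Szarf \cite{fs22}, and to $2-\sqrt2-\epsilon$ by Azarmehr, Behnezhad and Roghani \cite{abr24}. The last paper leaves the following question open, even for bipartite graphs:

{\bf Can a two-pass semi-streaming algorithm achieve an approximation ratio larger than $2-\sqrt2$?}

{\bf Other related work.} Konrad and Naidu \cite{kn24} ruled out constant ratios above $8/9$ in two passes. Liu, Naidu, Nguyen and Sundaresan \cite{lnns26} extended this bound to $1-3^{-p}$ for $p$ passes. With three passes, the ratios $3/5$ \cite{kt17}, $11/18$ \cite{fs22} and $5/8$ \cite{kns23} have been obtained for bipartite graphs. With more passes, one can approach ratio $1$, for instance by linear programming methods \cite{ag11}.

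{\bf Our results.} We answer the question affirmatively. We present a deterministic two-pass semi-streaming algorithm with approximation ratio $3/5$ for bipartite graphs (\textbf{Theorem~\ref{thm:bip}}). We then extend it to general graphs, again with ratio $3/5$ (\textbf{Theorem~\ref{thm:gen}}). The arrival order is arbitrary and may differ between the passes. The algorithms store $O(n)$ edges. They spend constant time on each edge of the stream and polynomial time after each pass. Figure~\ref{fig:results} compares them with earlier work. We do not claim that $3/5$ is optimal.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{2 passes, arbitrary order} & Bipartite graphs & General graphs\\
\hline
Konrad, Magniez and Mathieu \cite{kmm12} & $0.519$ & $0.507$\\
Best previous ratio & $0.585$ \cite{k18} & $0.585$ \cite{abr24}\\
This paper & $\mathbf{0.6}$ (Theorem~\ref{thm:bip}) & $\mathbf{0.6}$ (Theorem~\ref{thm:gen})\\
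\hline
\end{tabular}
\caption{Approximation ratios of two-pass semi-streaming algorithms.\label{fig:results}}
\end{figure}

{\bf Techniques.} The algorithms of \cite{bksw23,abr24} compute a maximal matching $M_0$ in the first pass. In the second pass, they greedily collect edges between free and matched vertices, subject to degree bounds. The result can be viewed as a fractional matching. A matched vertex spends a fixed part of its capacity on $M_0$ and reserves the rest for the second pass, while a free vertex reserves all of it. We change this scheme in two places.

\textit{A richer first pass:} Next to $M_0$, we compute four greedy subgraphs, each with unequal degree bounds at the two ends of an edge. Storing more than a maximal matching in the first pass is an idea of \cite{kmm12}, and it is also used in \cite{fs22}. Our subgraphs force every fractional vertex cover of the stored edges to satisfy a nonlinear inequality (Lemma~\ref{lem:first}).

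\textit{Individual reservations:} The additional edges compete with the second pass for capacity. We therefore let a linear program decide how much each vertex reserves. Withdrawing a vertex from a greedy run \emph{before} the run starts removes at most one optimal edge from its input. The guarantee of the run then drops by only a fraction of the capacity that is freed. The dual solutions of the program are fractional vertex covers, so the inequality from the first pass bounds its value.

{\bf Extension to general graphs.} In general graphs, a fractional matching may put too much weight inside a small odd set. Following \cite{abr24}, we scale up the degree bounds, so that an ordinary stored edge has negligible weight. Our program also needs some heavy edges outside $M_0$. Two further constraints per vertex keep those edges from overloading an odd set, and we show that the lower bound on the value of the program survives these constraints.

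{\bf Outline.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:greedy} proves the lemma on greedy subgraphs that is used for both passes, and recalls how the ratio $2-\sqrt2$ arises. Section~\ref{sec:main} contains the algorithm for bipartite graphs and its extension to general graphs.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple graph on $n$ known vertices, and let $M^*$ be a maximum matching of $G$. For $H\subseteq E$, let $\nu(H)$ be the size of a maximum matching in $H$, and let $V(H)$ be the set of endpoints of $H$. For a function $c$ on $V$ and $X\subseteq V$, we write $c(X)=\sum_{v\in X}c(v)$. For a vector $x$ indexed by edges, $x(v)$ is the sum of $x_e$ over the edges at $v$, and $|x|$ is the sum of all entries.

\begin{definition}[Fractional Cover]
A \emph{fractional cover} of $H\subseteq E$ is a vector $y\in[0,1]^V$ with $y_u+y_v\ge1$ for all $uv\in H$.
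\end{definition}

We use linear programming duality and two classical theorems, see \cite{s03}. By \emph{K\H{o}nig's theorem}, a bipartite graph $(V,H)$ has a vertex cover of size $\nu(H)$. By the \emph{Tutte--Berge formula}, every graph $(V,H)$ has a set $C\subseteq V$ such that
\begin{equation}\label{eq:tb}
\nu(H)=|C|+\sum_U\lfloor |U|/2\rfloor,
\end{equation}
where $U$ ranges over the connected components that remain after deleting $C$.

Each edge $uv\in E$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. The arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. We use both arcs even if $G$ is bipartite.

\begin{definition}[Missed Arc]
Let $X,Y\subseteq V$. The pair $(X,Y)$ \emph{misses} the arc $(u,v)$ if $u\notin X$ and $v\notin Y$.
\end{definition}

Algorithm~\ref{alg:greedy} is the greedy algorithm with nonnegative integer capacities $c^+,c^-$ on the vertices. Here $\deg_F^+$ and $\deg_F^-$ denote out-degree and in-degree in $F$. The algorithm stores at most $c^+(V)$ arcs and takes constant time per edge. Variants of it appear in \cite{kmm12,ehm16,kt17,bksw23,abr24}.

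\begin{algorithm}[H]
\caption{$\Greedy(c^+,c^-)$\label{alg:greedy}}
\begin{algorithmic}[1]
\STATE $F\gets\varnothing$
\FOR{each edge of the stream and each of its two arcs $(u,v)$}
\STATE \textbf{if} $\deg^+_F(u)<c^+(u)$ and $\deg^-_F(v)<c^-(v)$ \textbf{then} $F\gets F\cup\{(u,v)\}$
\ENDFOR
\RETURN $F$
\end{algorithmic}
\end{algorithm}

\section{A Lemma on the Greedy Algorithm with Capacities}\label{sec:greedy}

The following lemma extends the usual charging argument for maximal $b$-matchings, as in \cite{bksw23}. We allow capacities that vary from vertex to vertex, and covers that miss some arcs.

\begin{lemma}\label{lem:greedy}
Let $F=\Greedy(c^+,c^-)$, let $X,Y\subseteq V$, and suppose that $(X,Y)$ misses exactly $m$ arcs of $F$. Let $N$ be a set of arcs of $G$, with distinct tails and distinct heads, that contains none of these $m$ arcs. Then for every $z\in[0,1]$,
\[
\sum_{(u,v)\in N}\min\{z\,c^+(u),\,(1-z)\,c^-(v)\}\le c^+(X)+c^-(Y)+m .
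\]
\end{lemma}
\begin{proof}
Let $\widehat X=\{u\notin X:\deg_F^+(u)=c^+(u)\}$ and $\widehat Y=\{v\notin Y:\deg_F^-(v)=c^-(v)\}$. An arc of $F$ with tail in $\widehat X$ is missed or has its head in $Y$. Hence $c^+(\widehat X)\le c^-(Y)+m$. Symmetrically, $c^-(\widehat Y)\le c^+(X)+m$.

An arc of $N$ that is missed by $(X,Y)$ is not in $F$, so it was rejected because its tail or its head had reached its capacity. Thus every arc of $N$ has its tail in $X\cup\widehat X$ or its head in $Y\cup\widehat Y$. As tails and heads are distinct, the left-hand side is at most
\[
z\,c^+(X\cup\widehat X)+(1-z)\,c^-(Y\cup\widehat Y).
\]
Both $c^+(X\cup\widehat X)$ and $c^-(Y\cup\widehat Y)$ are at most $c^+(X)+c^-(Y)+m$. \qed
\end{proof}

From now on, $M_0$ is a maximal matching of $G$, $P=V(M_0)$ is the set of matched vertices, and $Q=V\setminus P$ is the set of free vertices. Let $N_0$ be the set of arcs $(u,v)$ with $uv\in M^*$, $u\in Q$ and $v\in P$. These arcs are vertex-disjoint. The next bound is well known.

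\begin{lemma}\label{lem:wings}
$|N_0|+|P|\ge2|M^*|$.
\end{lemma}
\begin{proof}
Since $M_0$ is maximal, no edge lies inside $Q$. So $|N_0|$ edges of $M^*$ have one endpoint in $P$ and all others have two. This gives $|P|\ge|N_0|+2(|M^*|-|N_0|)$. \qed
\end{proof}

These two lemmas recover the known ratio for bipartite graphs. Fix integers $\alpha>\beta>0$. In the second pass, run $\Greedy$ with $c^+=\alpha$ on $Q$, $c^-=\beta$ on $P$, and all other capacities zero. Let $C$ be a minimum vertex cover of the stored edges, including $M_0$. Then $|C\cap P|\ge|P|/2$, and Lemma~\ref{lem:greedy} with $X=Y=C$ and $z=\beta/(\alpha+\beta)$ yields
\[
\alpha|C|=(\alpha-\beta)|C\cap P|+\big(\alpha|C\cap Q|+\beta|C\cap P|\big)
\ge\frac{\alpha-\beta}2|P|+\frac{\alpha\beta}{\alpha+\beta}|N_0| .
\]
The two coefficients agree for $\beta/\alpha=\sqrt2-1$, where Lemma~\ref{lem:wings} gives the ratio $2-\sqrt2$.

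\section{Deterministic Two-pass Algorithm on any Order}\label{sec:main}

We fix the constants in Subsection~\ref{sec:param}, treat bipartite graphs in Subsection~\ref{sec:bip}, and turn to general graphs in Subsection~\ref{sec:gen}.

\subsection{Choice of the Parameters}\label{sec:param}

Each vertex has a budget of $380$ units, and each pass makes four runs of $\Greedy$, indexed by $i\in\{1,2,3,4\}$. The capacities of the first pass are $a_i$ and $b_i$. For the second pass, a free vertex reserves at most $\alpha_i$ units and a matched vertex at most $\beta_i$ units. The numbers $\alpha_i,\beta_i$ are given in Figure~\ref{fig:param}, and they determine all other parameters:
\[
a_i=380-\sum_{j\ge i}\alpha_j,\qquad b_i=a_i+\sum_{j\ge i}\beta_j,\qquad \lambda_i=\frac{a_ib_i}{a_i+b_i},
\]
\[
z_i=\frac{\beta_i}{\alpha_i+\beta_i},\qquad g_i=z_i\alpha_i=(1-z_i)\beta_i .
\]
Put $z_0=0$, $I_i=(z_{i-1},z_i)$ and $\bar I_i=(1-z_i,1-z_{i-1})$. Since $z_4<1/2$, these eight intervals are disjoint.

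\begin{figure}[ht]
\centering\small
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|cc|cc|ccc|cc|}
\hline
$i$&$\alpha_i$&$\beta_i$&$a_i$&$b_i$&$z_i$&$|I_i|$&$g_i$&$\lambda_i$&$\lambda_i|I_i|$\\
\hline
1&18&2&39&179&$1/10$&$1/10$&$9/5$&$6981/218$&$6981/2180$\\
2&27&6&57&195&$2/11$&$9/110$&$54/11$&$1235/28$&$2223/616$\\
3&36&12&84&216&$1/4$&$3/44$&$9$&$1512/25$&$1134/275$\\
4&260&120&120&240&$6/19$&$5/76$&$1560/19$&$80$&$100/19$\\
\hline
\end{tabular}
\caption{The parameters of the algorithms.\label{fig:param}}
\end{figure}

Let $g=\sum_ig_i$ and $\Lambda=\sum_i\lambda_i|I_i|$. The table gives
\[
98>g>1.8+4.909+9+82.105=97.814,\qquad \Lambda>3.202+3.608+4.123+5.263=16.196 .
\]
Therefore
\begin{equation}\label{eq:num}
2(g+\Lambda)>228.02,\qquad\text{whereas}\qquad \tfrac35\cdot380=228 .
\end{equation}

The analysis compares three piecewise linear functions. The first belongs to the first pass. Let $T$ be the continuous function on $[0,1]$ with $T(0)=0$ that has slope $a_i$ on $I_i$, slope $0$ on $(z_4,1-z_4)$, and slope $b_i$ on $\bar I_i$. The other two arise from the linear program. For $y\ge0$, let
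\[
f_Q(y)=380y-\sum_i\alpha_i\min\{y,z_i\},\qquad f_P(y)=380y-\sum_i\beta_i\min\{y,1-z_i\}.
\]
Both are increasing, because $\sum_i\alpha_i=341$ and $\sum_i\beta_i=140$. Finally, let $D=f_P-T-g$ on $[0,1]$.

\begin{lemma}\label{lem:functions}
\begin{enumerate}
\item[(a)] $f_Q(y)\ge T(y)$ for all $y\in[0,1]$.
\item[(b)] $D$ has slope $240-a_i$ on $I_i$ and on $\bar I_i$, and slope $240$ on $(z_4,1-z_4)$.
\item[(c)] Every fractional cover $y$ of $M_0$ satisfies $\sum_{v\in P}D(y_v)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $I_i$, the slope of $f_Q$ is $380-\sum_{j\ge i}\alpha_j=a_i$. Hence $f_Q=T$ on $[0,z_4]$. Beyond $z_4$, the slope of $f_Q$ is $380$ and that of $T$ is at most $240$.

(b) On $(0,1-z_4)$, the slope of $f_P$ is $380-140=240$. On $\bar I_i$, it is $240+\sum_{j\ge i}\beta_j=240+b_i-a_i$. Subtract the slopes of $T$.

(c) We have $T(1/2)=T(z_4)=f_Q(z_4)=380\cdot\frac6{19}-g=120-g$ and $f_P(1/2)=120$. Thus $D(1/2)=0$. By (b), $D$ is increasing and its slope is symmetric about $1/2$, so $D(1-s)=-D(s)$ for all $s\in[0,1]$. For $uv\in M_0$, we obtain $D(y_u)+D(y_v)\ge D(y_u)+D(1-y_u)=0$. Now sum over $M_0$. \qed
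\end{proof}

\subsection{Bipartite Graphs}\label{sec:bip}

\subsubsection{Algorithm}
To treat free and matched vertices together, we write
\[
\big(\kappa_i(v),\,w_i(v),\,f_v\big)=
\begin{cases}(\alpha_i,\ z_i,\ f_Q)&\text{if }v\in Q,\\ (\beta_i,\ 1-z_i,\ f_P)&\text{if }v\in P.\end{cases}
\]
In both cases, $w_i(v)\kappa_i(v)=g_i$. Let $H_1$ be the set of edges stored in the first pass. The following program splits the budget of each vertex between a weighting $x$ of $H_1$ and reservations $t_i(v)$ for the second pass. Every unit by which $t_i(v)$ falls short of $\kappa_i(v)$ incurs a penalty of $w_i(v)$.
\begin{equation}\tag{LP1}\label{lp1}
\begin{aligned}
\text{maximize}\quad&|x|-\sum_{v\in V}\sum_i\big(g_i-w_i(v)t_i(v)\big)\\
\text{subject to}\quad&x(v)+\textstyle\sum_it_i(v)\le380&&(v\in V),\\
&0\le t_i(v)\le\kappa_i(v)&&(v\in V,\ 1\le i\le4),\\
&x_e\ge0&&(e\in H_1).
\end{aligned}
\end{equation}

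\begin{algorithm}[H]
\caption{Two-pass Bipartite Matching Algorithm\label{alg:bip}}
\begin{algorithmic}[1]
\STATE \textbf{First pass:} compute a greedy maximal matching $M_0$, and $S_i\gets\Greedy(a_i,b_i)$ for $i=1,\dots,4$
\STATE $H_1\gets M_0$ together with the edges underlying $S_1,\dots,S_4$
\STATE Compute a half-integral optimal solution of \eqref{lp1}
\STATE $c_i^+\gets2t_i$ on $Q$ and $0$ on $P$; \ $c_i^-\gets2t_i$ on $P$ and $0$ on $Q$
\STATE \textbf{Second pass:} $R_i\gets\Greedy(c_i^+,c_i^-)$ for $i=1,\dots,4$
\STATE $H\gets H_1$ together with the edges underlying $R_1,\dots,R_4$
\RETURN a maximum matching in $H$
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:bip}, the runs of one pass are executed in parallel and do not interact. In Line~1, $a_i$ and $b_i$ stand for constant functions on $V$.

Line~3 is a flow computation. Take a source $\sigma$, a sink $\tau$, and nodes $v^+,v^-$ for each $v\in V$, with links $\sigma\to v^+$ and $v^-\to\tau$ of capacity $380$ and profit $0$. Represent $x_{uv}$ by the two links $u^+\to v^-$ and $v^+\to u^-$, of profit $1$. Represent $t_i(v)$ by the two links $v^+\to\tau$ and $\sigma\to v^-$, of capacity $\kappa_i(v)$ and profit $w_i(v)$. A feasible solution gives a flow by copying each variable to its two links, and a flow gives a feasible solution by averaging them. In both directions, the profit equals twice the objective plus $2gn$. An integral flow of maximum profit therefore gives a half-integral optimum. The network has $O(n)$ links, and the total capacity leaving $\sigma$ is $O(n)$. Successive shortest paths find such a flow in polynomial time with $O(n)$ words of memory.

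\subsubsection{Analysis}
Let $\val$ be the optimal value of \eqref{lp1}. We first bound $\val$ from below, and then bound $\nu(H)$ in terms of $\val$.

\begin{lemma}\label{lem:first}
Every fractional cover $y$ of $H_1$ satisfies $\sum_vT(y_v)\ge2\Lambda|M^*|$.
\end{lemma}
\begin{proof}
Fix $i$ and $\theta\in I_i$, and consider the threshold sets
\begin{equation}\label{eq:threshold}
X_\theta=\{v:y_v>\theta\},\qquad Y_\theta=\{v:y_v\ge1-\theta\}.
\end{equation}
An arc $(u,v)$ missed by this pair has $y_u+y_v<1$, so no arc of $S_i$ is missed. The $2|M^*|$ arcs of $M^*$ have distinct tails and distinct heads. Apply Lemma~\ref{lem:greedy} to $S_i$ and these arcs, with $z=b_i/(a_i+b_i)$. This gives
\[
2\lambda_i|M^*|\le a_i|X_\theta|+b_i|Y_\theta| .
\]
Integrate over $\theta\in I_i$ and sum over $i$. The left-hand side becomes $2\Lambda|M^*|$. On the right-hand side, a vertex $v$ contributes
$\sum_i\big(a_i\,|I_i\cap[0,y_v]|+b_i\,|\bar I_i\cap[0,y_v]|\big)=T(y_v)$. \qed
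\end{proof}

\begin{lemma}\label{lem:value}
$\val\ge2\Lambda|M^*|+g|P|$.
\end{lemma}
\begin{proof}
The program is feasible and bounded. By duality, there are multipliers $y_v\ge0$ for the budget constraints such that $\val$ is the maximum of
\[
\sum_{uv\in H_1}(1-y_u-y_v)x_{uv}+\sum_v\Big(380y_v+\sum_i\big((w_i(v)-y_v)t_i(v)-g_i\big)\Big)
\]
over all $x\ge0$ and $0\le t_i(v)\le\kappa_i(v)$. As the maximum is finite, $y_u+y_v\ge1$ for all $uv\in H_1$, and the first sum has maximum $0$. Moreover,
\begin{equation}\label{eq:conj}
\max_{0\le t\le\kappa_i(v)}\big((w_i(v)-y_v)t-g_i\big)=-\kappa_i(v)\min\{y_v,w_i(v)\}.
\end{equation}
Hence $\val=\sum_vf_v(y_v)$. Replacing each $y_v$ by $\min\{y_v,1\}$ does not increase this sum, and makes $y$ a fractional cover of $H_1\supseteq M_0$. By parts (a) and (c) of Lemma~\ref{lem:functions},
\[
\val\ge\sum_{v\in Q}T(y_v)+\sum_{v\in P}\big(T(y_v)+g+D(y_v)\big)\ge\sum_vT(y_v)+g|P| .
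\]
Lemma~\ref{lem:first} completes the proof. \qed
\end{proof}

\begin{lemma}\label{lem:second}
If $G$ is bipartite, then $380\,\nu(H)\ge\val+g|N_0|$.
\end{lemma}
\begin{proof}
Let $(x,t)$ be the solution computed in Line~3, and let $d_i(v)=g_i-w_i(v)t_i(v)\ge0$. Then $\val=|x|-\sum_id_i(V)$. For $(u,v)\in N_0$,
\begin{equation}\label{eq:min}
\tfrac12\min\{z_ic_i^+(u),(1-z_i)c_i^-(v)\}=g_i-\max\{d_i(u),d_i(v)\}\ge g_i-d_i(u)-d_i(v).
\end{equation}
Let $C$ be a vertex cover of $H$ of size $\nu(H)$. The pair $(C,C)$ misses no arc of $R_i$, and $c_i^+(C)+c_i^-(C)=2t_i(C)$. Since the arcs of $N_0$ are vertex-disjoint, Lemma~\ref{lem:greedy} with $z=z_i$ gives
\[
t_i(C)\ge g_i|N_0|-d_i(V).
\]
We also have $\sum_{v\in C}x(v)\ge|x|$, because $C$ covers $H_1$. Summing the budget constraints over $C$, we obtain
$380|C|\ge|x|+\sum_i\big(g_i|N_0|-d_i(V)\big)=\val+g|N_0|$. \qed
\end{proof}

\begin{theorem}\label{thm:bip}
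For every bipartite graph and every arrival order, Algorithm~\ref{alg:bip} outputs a matching of size at least $\frac35|M^*|$. It is deterministic, makes two passes, and uses $O(n\log n)$ bits of memory. It takes $O(1)$ time per edge and polynomial time after each pass.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:second}, \ref{lem:value} and~\ref{lem:wings}, followed by \eqref{eq:num}, give
\[
380\,\nu(H)\ge2\Lambda|M^*|+g\,(|P|+|N_0|)\ge2(\Lambda+g)|M^*|\ge228|M^*| .
\]
All capacities are bounded by a constant, so $|H|=O(n)$. Line~3 was discussed above, and a maximum matching in $H$ can be found in polynomial time with $O(n)$ words. \qed
\end{proof}

\subsection{Extension to General Graphs}\label{sec:gen}

\subsubsection{Algorithm}
Bipartiteness was used only in Lemma~\ref{lem:second}, through K\H{o}nig's theorem. In order to use the Tutte--Berge formula instead, we must limit the weight inside small odd sets. Let
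\[
K=20000,\qquad L=11400 .
\]
We multiply all capacities by $K$ and split the weight of an edge into three parts: a light part $x_e$, a part $x'_e$ that is available only on $M_0$, and a heavy part $x''_e$. We set $x'_e=0$ for $e\notin M_0$.
\begin{equation}\tag{LP2}\label{lp2}
\begin{aligned}
\text{maximize}\quad&|x|+|x'|+|x''|-\sum_{v\in V}\sum_i\big(Kg_i-w_i(v)t_i(v)\big)\\
\text{subject to}\quad&x(v)+x'(v)+x''(v)+\textstyle\sum_it_i(v)\le380K&&(v\in V),\\
&x'(v)+x''(v)\le240K&&(v\in V),\\
&x''(v)\le80K&&(v\in V),\\
&0\le t_i(v)\le K\kappa_i(v)&&(v\in V,\ 1\le i\le4),\\
&0\le x_e\le1,\quad x'_e\ge0,\quad x''_e\ge0&&(e\in H_1).
\end{aligned}
\end{equation}

\begin{algorithm}[H]
\caption{Two-pass Matching Algorithm for General Graphs\label{alg:gen}}
\begin{algorithmic}[1]
\STATE \textbf{First pass:} compute a greedy maximal matching $M_0$, and $S_i\gets\Greedy(Ka_i,Kb_i)$ for $i=1,\dots,4$
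\STATE $H_1\gets M_0$ together with the edges underlying $S_1,\dots,S_4$
\STATE Compute a half-integral optimal solution of \eqref{lp2}
\STATE Continue with Lines 4--7 of Algorithm~\ref{alg:bip}
\end{algorithmic}
\end{algorithm}

The three constraints at a vertex are nested, so Line~3 is again a flow computation. In the earlier network, replace the link $\sigma\to v^+$ by a path $\sigma\to v^+\to v^+_1\to v^+_2$ with capacities $380K$, $240K$ and $80K$. Replace $v^-\to\tau$ by the mirror image of this path. The links for $x'$ join the nodes with index $1$, and the links for $x''$ join those with index $2$. The links for $x$ and $t$ keep their endpoints and get the capacities $1$ and $K\kappa_i(v)$.

\subsubsection{Analysis}
Now $\val$ denotes the optimal value of \eqref{lp2}, and all sets refer to Algorithm~\ref{alg:gen}. We begin with the purpose of the two new constraints.

\begin{lemma}\label{lem:odd}
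Let $U\subseteq V$ with $|U|=2j+1$. Every feasible solution of \eqref{lp2} satisfies $\sum_{e\subseteq U}(x'_e+x''_e)\le280Kj$.
\end{lemma}
\begin{proof}
This is clear for $j=0$, so let $j\ge1$. Since $|U|$ is odd, some vertex of $U$ lies on no edge of $M_0$ inside $U$. At this vertex, the edges inside $U$ have total $(x'+x'')$-weight at most $80K$. At each of the other $2j$ vertices, they have weight at most $240K$. The sum is thus at most $(80K+480Kj)/2\le280Kj$. \qed
\end{proof}

The multipliers of the budget constraints no longer have to cover $H_1$, so we need a version of Lemma~\ref{lem:first} with error terms. For $y\in\mathbb{R}_{\ge0}^V$, let
\[
\delta(y)=\sum_{uv\in H_1}\max\{0,1-y_u-y_v\}.
\]
Let $\ell$ be the function on $[0,1]$ that equals $\lambda_i$ on $I_i\cup\bar I_i$ and $0$ elsewhere. Note that $\ell\le80$.

\begin{lemma}\label{lem:first-gen}
Let $y''$ be a fractional cover of $H_1$, and let $0\le y_v\le y''_v$ for all $v$. Then
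\[
2\Lambda|M^*|\le\sum_v\Big(T(y_v)+\int_{y_v}^{y''_v}\ell\Big)+\frac{\delta(y)}K .
\]
\end{lemma}
\begin{proof}
Fix $i$ and $\theta\in I_i$. Define $X_\theta,Y_\theta$ from $y$ as in \eqref{eq:threshold}, and define $X''_\theta,Y''_\theta$ from $y''$ in the same way. Let $m_\theta$ be the number of arcs of $S_i$ missed by $(X_\theta,Y_\theta)$. None of them is missed by $(X''_\theta,Y''_\theta)$, so each has its tail in $X''_\theta\setminus X_\theta$ or its head in $Y''_\theta\setminus Y_\theta$. Hence at most
\[
k_\theta=|X''_\theta\setminus X_\theta|+|Y''_\theta\setminus Y_\theta|
\]
of them are arcs of $M^*$. Apply Lemma~\ref{lem:greedy} to $S_i$ and the remaining arcs of $M^*$, with $z=b_i/(a_i+b_i)$. After dividing by $K$, we get
\[
2\lambda_i|M^*|\le a_i|X_\theta|+b_i|Y_\theta|+\lambda_ik_\theta+m_\theta/K .
\]
Integrate over $\theta\in I_i$ and sum over $i$. As in Lemma~\ref{lem:first}, the first two terms on the right give $\sum_vT(y_v)$.

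A vertex $v$ is counted in $k_\theta$ once if $\theta\in[y_v,y''_v)$, and once if $1-\theta\in(y_v,y''_v]$. So the third term gives $\sum_v\int_{y_v}^{y''_v}\ell$.

For the last term, consider $uv\in H_1$. The arc $(u,v)$ is missed exactly when $\theta\in[y_u,1-y_v)$, and the arc $(v,u)$ exactly when $1-\theta\in(y_u,1-y_v]$. Since $\theta<1/2<1-\theta$ throughout, the two arcs together contribute at most $\max\{0,1-y_u-y_v\}$ to the integral of $m_\theta$. \qed
\end{proof}

\begin{lemma}\label{lem:value-gen}
$\val\ge K\,(2\Lambda|M^*|+g|P|)$.
\end{lemma}
\begin{proof}
Take optimal multipliers $y_v,\zeta_v,\xi_v\ge0$ for the constraints with right-hand sides $380K$, $240K$ and $80K$, respectively. Put $y'=y+\zeta$ and $y''=y'+\xi$. In the Lagrangian, the coefficients of $x_{uv}$, $x'_{uv}$ and $x''_{uv}$ are $1-y_u-y_v$, $1-y'_u-y'_v$ and $1-y''_u-y''_v$. Its maximum is finite, so $y'_u+y'_v\ge1$ on $M_0$ and $y''_u+y''_v\ge1$ on $H_1$. Maximizing over $0\le x_e\le1$, and over $t$ as in \eqref{eq:conj}, we find
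\[
\frac{\val}K=\sum_v\big(f_v(y_v)+240(y'_v-y_v)+80(y''_v-y'_v)\big)+\frac{\delta(y)}K .
\]
Truncate all entries of $y,y',y''$ at $1$. This preserves $y\le y'\le y''$ and increases no term on the right. Now $y'$ is a fractional cover of $M_0$, and $y''$ is a fractional cover of $H_1$. Subtracting the inequality of Lemma~\ref{lem:first-gen} gives
\[
\frac{\val}K-2\Lambda|M^*|\ge\sum_v\Big(f_v(y_v)-T(y_v)+\int_{y_v}^{y'_v}(240-\ell)+\int_{y'_v}^{y''_v}(80-\ell)\Big).
\]
Both integrals are nonnegative. By Lemma~\ref{lem:functions}(a), the summand of each $v\in Q$ is therefore nonnegative.

Let $v\in P$. Since $\lambda_i\le a_i$, Lemma~\ref{lem:functions}(b) shows that $240-\ell$ is at least the slope of $D$. The summand of $v$ is thus at least
\[
g+D(y_v)+\big(D(y'_v)-D(y_v)\big)=g+D(y'_v).
\]
By Lemma~\ref{lem:functions}(c), these summands add up to at least $g|P|$. \qed
\end{proof}

\begin{lemma}\label{lem:second-gen}
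$380K\,(1+1/L)\,\nu(H)\ge\val+Kg|N_0|$.
\end{lemma}
\begin{proof}
Consider the solution computed by the algorithm. Let $\bar x=x+x'+x''$ and $d_i(v)=Kg_i-w_i(v)t_i(v)\ge0$, so that $\val=|\bar x|-\sum_id_i(V)$.

Choose $C$ as in \eqref{eq:tb}. Call a component $U$ \emph{small} if $|U|$ is odd and at most $L$, and let $W$ be the union of all other components. Let $J$ be the sum of $\lfloor|U|/2\rfloor$ over the small components. Define $\omega_v=1$ on $C$, $\omega_v=1/2$ on $W$, and $\omega_v=0$ elsewhere. A component $U\subseteq W$ satisfies $|U|/2\le(1+1/L)\lfloor|U|/2\rfloor$, and hence
\begin{equation}\label{eq:cover}
\sum_v\omega_v+J\le(1+1/L)\,\nu(H).
\end{equation}

We first bound $|\bar x|$. Let $H_s$ be the set of edges of $H$ inside small components. A small component with $2j+1$ vertices has at most $j(2j+1)\le Lj$ edges, so $|H_s|\le LJ$. Every edge $uv\in H\setminus H_s$ satisfies $\omega_u+\omega_v\ge1$. Using $x_e\le1$ and Lemma~\ref{lem:odd} for the edges of $H_s$, we obtain
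\begin{equation}\label{eq:x}
|\bar x|\le\sum_v\omega_v\bar x(v)+LJ+280KJ .
\end{equation}

Next, we consider the second pass. Let $N$ consist of the arcs of $N_0$ that do not lie inside a small component. The arcs of $N_0$ are vertex-disjoint, so $|N|\ge|N_0|-J$. Suppose that an arc of $R_i$ is missed by $(C\cup W,C)$ or by $(C,C\cup W)$. Then both its endpoints are outside $C$ and one of them is in a small component, so its edge belongs to $H_s$. In particular, the arc is not in $N$. All arcs of $R_i$ go from $Q$ to $P$, so each of the two pairs misses at most $|H_s|\le LJ$ arcs of $R_i$.

Apply Lemma~\ref{lem:greedy} to $R_i$ and $N$ with $z=z_i$, once for each of the two pairs. Since $c_i^++c_i^-=2t_i$, the two right-hand sides add up to at most $4t_i(C)+2t_i(W)+2LJ$. By \eqref{eq:min}, with $Kg_i$ in place of $g_i$, each left-hand side is at least $2(Kg_i|N|-d_i(V))$. Adding the two inequalities and dividing by $4$ gives
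\begin{equation}\label{eq:t}
Kg_i(|N_0|-J)-d_i(V)\le\sum_v\omega_vt_i(v)+LJ/2 .
\end{equation}

Add \eqref{eq:x} and the four inequalities \eqref{eq:t}. By the budget constraints,
\[
\val+Kg|N_0|\le380K\sum_v\omega_v+(280K+Kg+3L)\,J .
\]
As $g<98$ and $3L\le2K$, the coefficient of $J$ is at most $380K$. The lemma now follows from \eqref{eq:cover}. \qed
\end{proof}

\begin{theorem}\label{thm:gen}
For every graph and every arrival order, Algorithm~\ref{alg:gen} outputs a matching of size at least $\frac35|M^*|$. It is deterministic, makes two passes, and uses $O(n\log n)$ bits of memory. It takes $O(1)$ time per edge and polynomial time after each pass.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:second-gen}, \ref{lem:value-gen} and~\ref{lem:wings} and by \eqref{eq:num},
\[
380\,(1+1/L)\,\nu(H)\ge2\Lambda|M^*|+g\,(|P|+|N_0|)\ge228.02\,|M^*|=228\,(1+1/L)\,|M^*| .
\]
Hence $\nu(H)\ge\frac35|M^*|$. Since $K$ is a constant, the bounds on memory and time follow as in Theorem~\ref{thm:bip}. \qed
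\end{proof}

\end{document}
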